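\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\Id}{\mathrm{Id}}

\title{Recovery of wave speeds and density across a curved interface from reflection operators: a short proof by layer stripping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharyya, de Hoop, Katsnelson and Uhlmann proved that the acoustic or elastic reflection operator of a smooth interface, together with the medium above it, determines the wave speeds, the density and all their normal derivatives just below it. We give a short proof. The reflection operator determines the Dirichlet-to-Neumann operator of the transmitted waves, and a Riccati equation lets one formula for its principal symbol be reused at every order. No lower order symbol is computed, and curvature needs no separate treatment.
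\end{abstract}

\section{Introduction}

This paper concerns what a reflected wave reveals about the material on the far side of the reflector. Let a smooth closed surface $\Gamma$ divide a domain $\Omega\subset\R^3$ into an outer part $\Omega_-$ and an inner part $\Omega_+$, each filled with a smooth acoustic or isotropic elastic medium. The traces on $\Gamma$ of an incident wave and of its reflection are related by a pseudodifferential operator $R$. Bhattacharyya, de Hoop, Katsnelson and Uhlmann \cite{BHKU} showed that $R$ and the medium in $\Omega_-$ determine the Taylor series at $\Gamma$ of the medium in $\Omega_+$. Their theorem is a nonlinear counterpart of amplitude versus offset analysis in seismology, and it is a step in the interior recovery of piecewise smooth parameters \cite{BHKU2}.

The proof in \cite{BHKU} goes through the transport equations order by order and isolates the highest normal derivatives in each term of the symbol of $R$. For elastic waves it relies on the coupled recursions developed by Rachele \cite[Section 3]{Ra} for boundary determination. A further argument passes from flat to curved interfaces. We replace these computations by three facts about the Dirichlet-to-Neumann operator $\Lambda(s)$ of the transmitted waves on the surface at depth $s$ below $\Gamma$.
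\begin{enumerate}
\item[(i)] The transmission conditions express $\Lambda(0)$ in terms of $R$.
\item[(ii)] The parameters at depth $s$ are elementary functions of the principal symbol of $\Lambda(s)$.
\item[(iii)] $\Lambda(s)$ solves a Riccati equation that contains no normal derivative of the parameters.
\end{enumerate}
If the operators $\Lambda$ of two media agree up to $O(s^n)$, then so do the parameters by (ii), and the operators then agree up to $O(s^{n+1})$ by (iii). Fact (i) starts the induction.

The work closest to ours in method is that of de Hoop, Nakamura and Zhai \cite{HNZ}. They reconstruct the boundary jets of the elastic parameters from the dynamical Dirichlet-to-Neumann map, after a Laplace transform has made the problem elliptic. They factor the operator, derive a Riccati equation, and obtain normal derivatives from $s$-derivatives of the principal symbol, which they relate term by term to the lower order symbols. We use the same ideas directly in the hyperbolic region, where $R$ is given. Our contribution is to bring the reflection problem into this scheme through (i), and to replace the analysis of the individual terms by the induction above.

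The other ingredients also have a history. Factorization was used for boundary determination by Lee and Uhlmann \cite{LU}. Alternating (ii) and (iii) is the layer stripping method of Somersalo, Cheney, Isaacson and Isaacson \cite{SCII}, carried over to static elasticity in \cite{NU,NTU}; here it is applied to Taylor series. Riccati equations for two media are compared, for Maxwell's equations, in \cite{JM,HT}. In the forward problem, the separation of upgoing and downgoing waves goes back to Taylor \cite{Ta75}, and incoming and outgoing Dirichlet-to-Neumann operators at an interface are treated in \cite{SUV,Ha}. Lemma \ref{l:riccati} and the matrix \eqref{e:z} belong to this known forward theory, and we include their proofs.

A model case shows the mechanism. Let $\Gamma$ be a plane, let the upper medium be homogeneous, and let the acoustic parameters $\mu,\rho$ below depend only on $s$. At frequency $\tau$ and horizontal wave number $p$, the transmitted wave $u$ has $\Lambda=-i\mu\,\p_su/u$, and
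\[
\Lambda(0)=z_I\,\frac{1-R}{1+R},\qquad
\Lambda^2\approx\rho\mu\tau^2-\mu^2p^2,\qquad
-i\p_s\Lambda=\rho\tau^2-\mu p^2-\Lambda^2/\mu .
\]
Here $z_I$ is the corresponding ratio for the incident wave, and the middle relation holds to leading order at high frequency. These are (i), (ii) and (iii). In general the same relations hold between operators.

\subsection{Basic notation and definitions}\label{s:setup}

All parameters are smooth up to $\Gamma$ from each side, and all arguments are local near a point of $\Gamma$. Let $s$ be the signed distance to $\Gamma$, positive in $\Omega_+$, and let $\nu=\nabla s$. Extend local coordinates $y=(y_1,y_2)$ on $\Gamma$ to be constant along normal lines. Then $\p_s=\p_\nu$, $\p_s\nu=0$ and $\nabla y_1,\nabla y_2\perp\nu$. We write $D=-i\p$, let $(\tau,\xi')=(\tau,\xi_1,\xi_2)$ be dual to $(t,y)$, and put
\[
\eta=\xi_1\nabla y_1+\xi_2\nabla y_2,\qquad p=|\eta| .
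\]
Operators act on the Cartesian components of vector fields.

The acoustic and elastic operators, with their Neumann operators, are
\begin{align*}
Pu&=\rho\,\p_t^2u-\nabla\cdot(\mu\nabla u), & \N u&=\mu\,\p_\nu u,\\
Qu&=\rho\,\p_t^2u-\nabla\cdot\sigma(u), & \N u&=\sigma(u)\nu,
\end{align*}
where $\sigma(u)=\lambda(\nabla\cdot u)\Id+\mu(\nabla u+\nabla u^T)$. We assume $\rho,\mu>0$ and, for $Q$, $3\lambda+2\mu>0$. The wave speeds are $c_S=\sqrt{\mu/\rho}$ and, for $Q$ only, $c_P=\sqrt{(\lambda+2\mu)/\rho}$. The letter $L$ stands for either operator. The transmission conditions require $u$ and $\N u$ to be continuous across $\Gamma$.

A covector $(t,y,\tau,\xi')$ is \emph{hyperbolic} if $cp<|\tau|$ for every wave speed $c$ under consideration, on both sides of $\Gamma$. This always holds near normal incidence, $p=0$. We only need hyperbolic covectors with $\tau<0$, and there we set
\[
q_\star=\sqrt{\tau^2/c_\star^2-p^2}>0,\qquad \star=P,S .
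\]

We recall the definition of $R$ from \cite{BHKU}. A \emph{mode of direction} $\eps=\pm1$ is a geometric optics solution $U=e^{i\phi}a$ for small $s$ on one side of $\Gamma$. The phase $\phi(t,x,\tau,\xi')$ is real and homogeneous of degree one in $(\tau,\xi')$, with
\[
\phi=t\tau+y\cdot\xi',\qquad \p_s\phi=\eps q_\star\qquad\text{at }s=0 .
\]
The amplitude $a$ is classical (a $3\times3$ matrix for $Q$), and $e^{-i\phi}LU$ has order $-\infty$. The incident, reflected and transmitted waves are
\[
u_\bullet=(2\pi)^{-3}\int U_\bullet(t,x,\tau,\xi')\,\hat h(\tau,\xi')\,d\tau\,d\xi',\qquad\bullet=I,R,T,
\]
where $U_\bullet$ is a sum of modes, one for each wave speed. The waves $u_I$ and $u_R$ lie in $\Omega_-$ and have directions $1$ and $-1$. The wave $u_T$ lies in $\Omega_+$ and has direction $1$. Together they satisfy the transmission conditions modulo smooth functions. Their traces on $\R\times\Gamma$ are $h$, $Rh$ and $Th$, which defines the classical operators $R$ and $T$ of order zero. The waves are constructed in \cite{SU,SUV}; we use only the description just given.

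A \emph{tangential operator} is a classical pseudodifferential operator in $(t,y)$ that depends smoothly on $s$, up to $s=0$. We work microlocally in the hyperbolic set, and $\equiv$ means equality modulo order $-\infty$. Besides composition and elliptic parametrices, we use one standard fact \cite[Chapter VIII, \S7]{Ta81}. Let $A$ be tangential of order $r$ with principal symbol $A_r$, let $\phi$ be a phase as above, and let $w$ be a classical amplitude with leading term $w_j$ of degree $j$. Then $e^{-i\phi}A(e^{i\phi}w)$ is a classical amplitude, whose expansion involves the symbol of $A$ only near $d_{t,y}\phi$, and
\begin{equation}\label{e:expansion}
e^{-i\phi}A(e^{i\phi}w)=A_r(s,t,y,d_{t,y}\phi)\,w_j+\text{terms of degree less than }r+j .
\end{equation}

\subsection{Statement of the theorems}

We compare two media with the same interface $\Gamma$. A tilde marks the objects of the second medium, and a superscript $(+)$ marks limits on $\Gamma$ from $\Omega_+$. Fix $T_0>0$. The following are the two main theorems of \cite{BHKU} and their corollary.

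\subsubsection*{Acoustic case}

\begin{theorem}\label{t:acoustic}
Assume that the parameters of $P$ and $\tilde P$ coincide in $\Omega_-$ near $\Gamma$, and that $R\equiv\tilde R$ on $(0,T_0)\times\Gamma$. Then, for every $j\ge0$,
\[
\p_\nu^jc_S^{(+)}=\p_\nu^j\tilde c_S^{(+)},\qquad
\p_\nu^j\rho^{(+)}=\p_\nu^j\tilde\rho^{(+)}\qquad\text{on }\Gamma .
\]
\end{theorem}

\subsubsection*{Elastic case}

\begin{theorem}\label{t:elastic}
Assume that the parameters of $Q$ and $\tilde Q$ coincide in $\Omega_-$ near $\Gamma$, and that $R\equiv\tilde R$ on $(0,T_0)\times\Gamma$. Then, for every $j\ge0$,
\[
\p_\nu^jc_P^{(+)}=\p_\nu^j\tilde c_P^{(+)},\qquad
\p_\nu^jc_S^{(+)}=\p_\nu^j\tilde c_S^{(+)},\qquad
\p_\nu^j\rho^{(+)}=\p_\nu^j\tilde\rho^{(+)}\qquad\text{on }\Gamma .
\]
\end{theorem}

\begin{cor}\label{c:T}
Under the hypotheses of either theorem, $T\equiv\tilde T$.
\end{cor}

The corollary is immediate, since continuity of $u$ says that $T\equiv\Id+R$.

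\begin{rem}\label{r:local}
We prove a microlocal version of the theorems. Let $\U$ be any open conic set of covectors with $\tau<0$ that are hyperbolic for both media, and let $V\subset\Gamma$ be its projection. We assume $R\equiv\tilde R$ only on $\U$ and obtain the conclusions on $V$. The theorems follow by taking for $\U$ a neighborhood of normal incidence over each point of $\Gamma$.
\end{rem}

\section{Acoustic waves and proof of Theorem \ref{t:acoustic}}\label{s:acoustic}

\subsubsection*{Summary of the proof}
Lemmas \ref{l:riccati}, \ref{l:R} and \ref{l:acoustic} establish facts (iii), (i) and (ii) of the introduction. The first two lemmas use only two properties of the principal symbol, called (A) and (B) below. We prove them for matrix coefficients, so that they also serve for elastic waves.

\subsection{Derivation of the reflection operator}

Both operators have the form
\[
L=\sum_{j,l}D_{x_j}C_{jl}D_{x_l}-\rho D_t^2,\qquad
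-i\N=\sum_{j,l}\nu_jC_{jl}D_{x_l},
\]
with $C_{jl}$ linear in $\lambda,\mu$. Write $C(\alpha,\beta)=\sum\alpha_j\beta_lC_{jl}$. For $P$ this is $\mu\,\alpha\cdot\beta$, and for $Q$ it is the matrix \eqref{e:C}. Substitute $D_{x_j}=\nu_jD_s+D_j'$, where $D'_j$ differentiates only in $y$. Since $\p_s\nu=0$,
\begin{equation}\label{e:L}
-i\N=GD_s+B_1,\qquad L=D_s(GD_s+B_1)+B_2D_s+E,
\end{equation}
where $G=C(\nu,\nu)$ is positive definite and
\[
B_1=\sum\nu_jC_{jl}D'_l,\qquad
B_2=\sum D'_jC_{jl}\nu_l,\qquad
E=\sum D'_jC_{jl}D'_l-\rho D_t^2 .
\]
Products here are compositions of operators. These formulas are exact for any smooth $\Gamma$, and \emph{no $s$-derivative of a parameter occurs in $G,B_1,B_2,E$}.

The principal symbols of $B_1,B_2$ are $b_1=C(\nu,\eta)$ and $b_2=C(\eta,\nu)$. With $q$ dual to $s$, that of $L$ is
\[
\ell(q)=C(\eta+q\nu,\eta+q\nu)-\rho\tau^2=Gq^2+(b_1+b_2)q+\ell(0),
\]
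and that of $E$ is $\ell(0)$. We need the following for $\eps=\pm1$.
\begin{itemize}
\item[(A)] There is a smooth real symbol $k^\eps$, homogeneous of degree one, with
\[
(Gk^\eps+b_1+b_2)k^\eps+\ell(0)=0,
\]
such that $\eps k^\eps$ and $\eps m^\eps$ have positive eigenvalues, where $m^\eps=(Gk^\eps+b_1+b_2)G^{-1}$.
\item[(B)] For the \emph{impedance} $z^\eps=Gk^\eps+b_1$, the symmetric part of $\eps z^\eps$ is positive definite.
\end{itemize}
For $P$ we have $G=\mu$, $b_1=b_2=0$ and $\ell(0)=-\mu q_S^2$. Both properties therefore hold, with
\[
k^\eps=m^\eps=\eps q_S,\qquad z^\eps=\eps\mu q_S .
\]

\begin{lemma}\label{l:riccati}
Assume {\rm(A)}, and fix a side of $\Gamma$ and a direction $\eps$. The parameters on that side near $\Gamma$ determine a tangential operator $\Lambda=\Lambda^\eps$ of order one, with principal symbol $z^\eps$, such that
\begin{equation}\label{e:riccati}
i\,\p_s\Lambda\equiv(\Lambda+B_2)G^{-1}(\Lambda-B_1)+E .
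\end{equation}
Every mode $U$ of direction $\eps$ on that side satisfies $-i\N U\equiv\Lambda U$.
\end{lemma}

\begin{proof}
We drop the superscript $\eps$. Let $F(\Lambda)$ be the right side of \eqref{e:riccati} minus the left side. If $\Lambda$ has principal symbol $z$, the term of degree two in $F(\Lambda)$ vanishes by (A). Adding to the symbol of $\Lambda$ a term $X$ of degree $j\le0$ changes the symbol of $F(\Lambda)$ by $mX+Xk$, plus terms of degree at most $j$. The linear map $X\mapsto mX+Xk$ is invertible, because each of its eigenvalues is the sum of an eigenvalue of $m$ and one of $k$. So the terms of $F(\Lambda)$ of degrees $1,0,-1,\dots$ can be removed in turn, each in a unique way. An asymptotic sum gives \eqref{e:riccati}.

Put $M=(\Lambda+B_2)G^{-1}$, which has principal symbol $m$. Multiplying out and using \eqref{e:L}, we find
\[
L=(D_s+M)(-i\N-\Lambda)+F(\Lambda).
\]
For a mode $U=e^{i\phi}a$ write $(-i\N-\Lambda)U=e^{i\phi}w$, so that $(D_s+M)(e^{i\phi}w)\equiv0$. If $w$ had a nonzero leading term $w_j$, then \eqref{e:expansion} would give $(\p_s\phi+m)w_j=0$, with $m$ evaluated at $d_{t,y}\phi$. This is impossible, since $\p_s\phi$ and all eigenvalues of $m$ have the sign $\eps$. Hence $w\equiv0$.
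\end{proof}

Let $\Lambda_I,\Lambda_R,\Lambda_T$ be the values at $s=0$ of the operators of Lemma \ref{l:riccati} for the sides and directions of $u_I,u_R,u_T$. The first two depend only on the medium in $\Omega_-$.

\begin{lemma}\label{l:R}
Assume {\rm(A)} and {\rm(B)}. Then $\Id+R$ is elliptic, and
\begin{equation}\label{e:R}
R\equiv(\Lambda_T-\Lambda_R)^{-1}(\Lambda_I-\Lambda_T),\qquad
\Lambda_T\equiv\Lambda_R+(\Lambda_I-\Lambda_R)(\Id+R)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{l:riccati}, the transmission conditions read $T\equiv\Id+R$ and $\Lambda_TT\equiv\Lambda_I+\Lambda_RR$. Hence
\[
(\Lambda_T-\Lambda_R)(\Id+R)\equiv\Lambda_I-\Lambda_R .
\]
By (B), the principal symbols of both differences have positive definite symmetric part, so they are invertible. Thus $\Id+R$ is elliptic too, and we can solve for $R$ or for $\Lambda_T$.
\end{proof}

\subsection{Recovery of the parameters and proof of Theorem \ref{t:acoustic}}

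From now on, $\Lambda$ and $z$ refer to $\Omega_+$ and $\eps=1$, so that $\Lambda|_{s=0}=\Lambda_T$. Let $\U$ and $V$ be as in Remark \ref{r:local}. A smooth symbol or function is $O(s^n)$ if its $s$-derivatives of order less than $n$ vanish at $s=0$, over $\U$ or $V$ respectively. A tangential operator is $O(s^n)$ if every homogeneous term of its symbol is. The composition formula contains no $s$-derivatives, so a product of tangential operators is $O(s^n)$ whenever one factor is.

\begin{lemma}\label{l:acoustic}
If $\mu q_S-\tilde\mu\tilde q_S=O(s^n)$, then $\mu-\tilde\mu$ and $\rho-\tilde\rho$ are $O(s^n)$.
\end{lemma}

\begin{proof}
Over a given point of $V$, choose two covectors in $\U$ with $\tau=-1$ and with values $0<p_1<p_2$ of $p$. Keep their components $\xi'$ fixed as $(y,s)$ varies nearby. Then $p_1,p_2$ are smooth functions of $(y,s)$, the same for both media. The corresponding values $\zeta_1,\zeta_2$ of $\mu q_S$ satisfy $\zeta_j^2=\rho\mu-\mu^2p_j^2$, so
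\begin{equation}\label{e:murho}
\mu=\left(\frac{\zeta_1^2-\zeta_2^2}{p_2^2-p_1^2}\right)^{1/2},\qquad
\rho=\mu p_1^2+\frac{\zeta_1^2}{\mu}.
\end{equation}
These expressions are smooth for $\zeta_1>\zeta_2>0$, and the chain rule gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:acoustic}]
We show by induction that $\Lambda-\tilde\Lambda=O(s^n)$ for all $n\ge1$. The two media share $\Lambda_I$, $\Lambda_R$ and $R$ on $\U$. So $\Lambda_T\equiv\tilde\Lambda_T$ there by \eqref{e:R}, which is the case $n=1$.

Suppose that $\Lambda-\tilde\Lambda=O(s^n)$. In particular $z-\tilde z=O(s^n)$, so by Lemma \ref{l:acoustic} the parameters of the two media differ by $O(s^n)$. The same is then true of $G^{-1},B_1,B_2,E$, which involve only the parameters and their tangential derivatives. Hence the right sides of \eqref{e:riccati} for the two media differ by $O(s^n)$. This gives $\p_s(\Lambda-\tilde\Lambda)=O(s^n)$, and so $\Lambda-\tilde\Lambda=O(s^{n+1})$.

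Along the way we have shown that the parameters differ by $O(s^n)$ for every $n$. The same follows for the wave speeds, which are smooth functions of the parameters.
\end{proof}

\section{Elastic waves and proof of Theorem \ref{t:elastic}}\label{s:elastic}

It remains to check (A) and (B) for $Q$, and to add $\lambda$ to Lemma \ref{l:acoustic}. This is linear algebra. By the definition of $\sigma(u)$,
\begin{equation}\label{e:C}
C(\alpha,\beta)v=\lambda(\beta\cdot v)\alpha+\mu(\alpha\cdot\beta)v+\mu(\alpha\cdot v)\beta,\qquad v\in\R^3 .
\end{equation}
By homogeneity we take $\tau=-1$ in this section.

\subsection{P/S modes and the impedance matrix}

\begin{lemma}\label{l:AB}
Properties {\rm(A)} and {\rm(B)} hold for $Q$. In an orthonormal frame $(e_1,e_2,\nu)$ with $\eta=pe_1$,
\begin{equation}\label{e:z}
z^\eps=\begin{bmatrix}
\eps\rho q_P/d&0&\kappa\\
0&\eps\mu q_S&0\\
-\kappa&0&\eps\rho q_S/d
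\end{bmatrix},\qquad d=p^2+q_Pq_S,\quad \kappa=p\,(2\mu-\rho/d).
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi_\star=\eta+\eps q_\star\nu$. Since $C(\xi,\xi)=\mu|\xi|^2\Id+(\lambda+\mu)\xi\xi^T$, the matrix $\ell(\eps q_P)$ annihilates $\xi_P$, the matrix $\ell(\eps q_S)$ annihilates $\xi_S^\perp$, and
\[
\det\ell(q)=(\det G)(q^2-q_P^2)(q^2-q_S^2)^2 .
\]
Because $\xi_P\cdot\xi_S=d>0$, we have a smooth splitting $\R^3=\R\xi_P\oplus\xi_S^\perp$. Let $k^\eps$ be multiplication by $\eps q_P$ on the first summand and by $\eps q_S$ on the second. The equation in (A) holds on each summand. It implies $\ell(q)=(q+m^\eps)G(q-k^\eps)$, and taking determinants gives
\[
\det(q+m^\eps)=(q+\eps q_P)(q+\eps q_S)^2 .
\]
So $m^\eps$ has the same eigenvalues as $k^\eps$, which proves (A).

If $k^\eps v=qv$, then $z^\eps v=C(\nu,\eta+q\nu)v$. For $\eps=1$, formula \eqref{e:C} and the identities $(\lambda+2\mu)|\xi_P|^2=\mu|\xi_S|^2=\rho$ show that $z^\eps$ acts on the three polarizations by
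\begin{align*}
v_P=(p,0,q_P)&\longmapsto(2\mu pq_P,\ 0,\ \rho-2\mu p^2),\\
v_{SV}=(q_S,0,-p)&\longmapsto(\rho-2\mu p^2,\ 0,\ -2\mu pq_S),\\
v_{SH}=(0,1,0)&\longmapsto(0,\ \mu q_S,\ 0).
\end{align*}
Since $e_1=(p\,v_P+q_Pv_{SV})/d$ and $\nu=(q_Sv_P-p\,v_{SV})/d$, this gives \eqref{e:z}. For $\eps=-1$, change the signs of $q_P$ and $q_S$. The symmetric part of $\eps z^\eps$ is diagonal with positive entries, which proves (B).
\end{proof}

\subsection{Recovery of the parameters and their derivatives at the interface}

\begin{lemma}\label{l:elastic}
If $z-\tilde z=O(s^n)$, then $\lambda-\tilde\lambda$, $\mu-\tilde\mu$ and $\rho-\tilde\rho$ are $O(s^n)$.
\end{lemma}

\begin{proof}
Remove from $\U$ the covectors with $p=0$, which does not change $V$. The frame in \eqref{e:z} is then locally smooth, and it is the same for both media. The entry $z_{22}=\mu q_S$ is the acoustic impedance, so Lemma \ref{l:acoustic} gives the claim for $\mu$ and $\rho$. Hence also $q_S-\tilde q_S=O(s^n)$. The entry $z_{33}>0$ now gives
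\begin{equation}\label{e:lambda}
q_P=\frac{\rho}{z_{33}}-\frac{p^2}{q_S},\qquad
\lambda=\frac{\rho}{p^2+q_P^2}-2\mu,
\end{equation}
and the chain rule gives the claim for $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:elastic}]
By Lemma \ref{l:AB}, Lemmas \ref{l:riccati} and \ref{l:R} apply to $Q$. The induction that proves Theorem \ref{t:acoustic} now applies word for word, with Lemma \ref{l:elastic} in place of Lemma \ref{l:acoustic}.
\end{proof}

\section{The proof viewed as a reconstruction}

Like the argument of \cite{BHKU}, the proof is constructive. Formula \eqref{e:R} gives the symbol of $\Lambda$ at $s=0$. Suppose that $\p_s^j\Lambda$ is known at $s=0$ for $j\le n$. Differentiating \eqref{e:murho}, and \eqref{e:lambda} in the elastic case, gives the normal derivatives of the parameters up to order $n$. Differentiating \eqref{e:riccati} $n$ times then gives $\p_s^{n+1}\Lambda$ at $s=0$, and the process repeats.

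Each derivative requires only finitely many terms of the symbol of $R$. Suppose that $R-\tilde R$ has order $-N-1$ on $\U$, where $N\ge0$. Then $\Lambda_T-\tilde\Lambda_T$ has order $-N$. Each use of \eqref{e:riccati} multiplies this error by operators of order one, so the same induction gives
\[
\Lambda-\tilde\Lambda=O(s^n)+(\text{a tangential operator of order }n-1-N),\qquad 1\le n\le N+1 .
\]
In this range the last term does not affect the principal symbol, so the parameters differ by $O(s^{N+1})$. Thus the terms of degrees $0,-1,\dots,-N$ in the symbol of $R$ determine the normal derivatives of orders $0,1,\dots,N$.

\end{document}
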